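\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}
\evensidemargin =\oddsidemargin

\def\gg{\mathfrak g}
\def\gh{\mathfrak h}
\def\gq{\mathfrak q}
\def\gl{\mathfrak{gl}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cW{{\cal W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{On the characters of weight modules\\ with infinite multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gg=\gl(m|n)$. The character problem for simple weight
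$\gg$-modules with finite multiplicities is known to reduce to
category $\cO$. We prove that there is no such reduction for infinite
multiplicities, even if all Kazhdan--Lusztig data of the even part
are given. For all $m,n\geq 3$ we construct simple weight modules
with the same data whose $\gg_0$-composition multiplicities differ by
an arbitrarily large amount. The missing invariant is the rank of a
Lefschetz map for a class which is not ample. We express through this
rank the characters of all simple $\gg$-modules attached to holonomic
twisted $D$-modules on $\PP^{m-1}\times\PP^{n-1}$. In particular we
obtain the characters of all simple holonomic $\gl(2|2)$-modules.
We also show that Jantzen layers need not be semisimple for
Harish-Chandra modules of a real form of $\gl(n|n)$.
\end{abstract}

Key words (2020 MSC): Primary 17B10, Secondary 14F10, 22E47.

\section{Introduction}

Let $\gg=\gl(m|n)$. The characters of the simple highest weight
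$\gg$-modules are given by a canonical basis, as conjectured by
J.~Brundan \cite{B} and proved in \cite{CLW} and \cite{BLW}. Building
on O.~Mathieu's work \cite{M}, D.~Grantcharov \cite{Gr} reduced the
characters and the $\gg_0$-composition series of simple weight
modules with finite multiplicities to those of highest weight
modules. He expressed the hope that the method would reach modules
with infinite multiplicities, and Harish-Chandra modules among them.

Later results support this hope. C.-W.~Chen and V.~Mazorchuk
\cite{CM} showed that every simple $\gg$-module is the top $L(V)$ of
the Kac module of a simple $\gg_0$-module $V$. They also showed that
the rough structure of $L(V)$, which disregards the subquotients of
smaller Gelfand--Kirillov dimension, depends only on the annihilator
of $V$ and can be computed in category $\cO$. Exact formulas in terms
of canonical bases are known for Whittaker modules and finite
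$W$-superalgebras, see \cite{CCM} and \cite{CW}. On the Lie algebra
side, the simple weight $\mathfrak{sl}_3$-modules with arbitrary
multiplicities have recently been classified in \cite{GHN}.

The aim of this paper is to show that the full character of $L(V)$
behaves differently, and to compute it for a large class of modules.
We consider all simple holonomic $V$ which are modules over twisted
differential operators on $\PP^{m-1}\times\PP^{n-1}$. Our formula for
the character of $L(V)$ consists of Euler characteristics, Betti
numbers, and the rank of one Lefschetz map. This map lives on a
projective space in which $n$ of the $m+n$ coordinates have been
replaced by their complex conjugates, so the hard Lefschetz theorem
need not hold for it. It does hold when $V$ is a weight module in this
class, in which case the multiplicities are finite. For $m=n=2$ the
formula, together with the known typical case, covers all simple
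holonomic modules. Already there, the rank of the cup product
$H^1(S)\to H^3(S)$ with any divisor class on any smooth projective
surface $S$ enters a character. It follows that the character of
$L(V)$ is not determined by the annihilator and the $W$-graph of $V$.
For $m,n\geq3$ this happens among weight modules.

In Section 2 we turn arbitrary modules into weight modules of larger
rank while keeping track of characters. The functor we use is a
version of G.~Shen's mixed product \cite{Sh}. In Section 3 we realize
$L(V)$ in a de Rham complex by means of the Howe pair
$(\gl(m|n),\gl(1|1))$. For $\mathfrak{sl}_m$, the use of differential
forms for weight modules goes back to \cite{M}. Section 4 relates
this complex to equivariant cohomology. The link between Lefschetz
maps and Jantzen filtrations is due to W.~Soergel \cite{So} and
G.~Williamson \cite{W}, and \cite{W} shows that it can break down in a
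nondominant direction of deformation. Here the bad direction is
forced by the odd bracket, and it changes the multiplicities
themselves. The last section contains the character formula (Theorem
\ref{main}), the impossibility of a reduction (Theorem \ref{nogo}),
and an application to Harish-Chandra modules (Theorem \ref{hc}). We
do not obtain a closed formula for all holonomic modules when $m$ and
$n$ are arbitrary.

\section{Weight Modules with Prescribed Weight Spaces}

\subsection{Notations and Conventions}

The ground field is $\C$, and modules are considered up to change of
parity. Write $\gg=\gg^{-1}\oplus\gg_0\oplus\gg^1$ and
$\gg_0=\gl(A)\oplus\gl(B)$, where $A=\C^m$, $B=\C^n$ and
$\gg^{-1}=A\otimes B$. Let $a_{ii'}$ and $b_{jj'}$ be the matrix
units, and let $f_{ij}$ be the standard basis of $A\otimes B$. The
space $\gg^1$ has a basis $e_{ij}$ for which
\begin{equation}\label{bracket}
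[e_{ij},f_{i'j'}]=\delta_{ii'}b_{j'j}-\delta_{jj'}a_{i'i}.
\end{equation}
Set $I_A:=\sum a_{ii}$ and $C_A:=\sum a_{ii'}a_{i'i}$, and define
$I_B$, $C_B$ similarly.

The Kac module of a $\gg_0$-module $V$ is
$K(V)=\oplus_k K(V)_k$, where $K(V)_k=\Lambda^k\gg^{-1}\otimes V$ and
$\gg^1V=0$. If $V$ is simple, $K(V)$ has a unique simple quotient
$L(V)=\oplus_kL(V)_k$. Every simple $\gg$-module is obtained in this
way from a unique $V$ (Theorem 4.1 in \cite{CM}). An element of
$K(V)_k$ vanishes in $L(V)$ exactly when it is killed by
$\Lambda^k\gg^1$.

We use the localization theorem of \cite{BB1} in the following form.
For a dominant twist, global sections give a bijection from the
simple twisted $D$-modules on the flag variety which have nonzero
sections to the simple modules with the corresponding central
character. A $\gg_0$-module is {\it holonomic} if it has finite length
and its composition factors correspond to holonomic $D$-modules. This
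class is closed under tensoring with finite dimensional modules, as
it is described by a condition on associated varieties, see
\cite{Lo}. It contains the simple weight modules with finite
multiplicities and the simple Harish-Chandra modules. The {\it
character} $\ch Z$ of a holonomic module $Z$ is its class in the
Grothendieck group of $\gg_0$-modules. It determines the formal or
the global character whenever these are defined. We write $[\C]$ for
the class of the trivial module.

A countable set $\cS$ of simple holonomic $\gg_0$-modules is {\it
stable} if it contains the composition factors of $E\otimes Z$ for
all $Z\in\cS$ and all finite dimensional algebraic
$GL(A)\times GL(B)$-modules $E$. An {\it equivalence} of stable sets
is a bijection $\tau$ such that
$$\Ann\tau Z=\Ann Z,\qquad [E\otimes\tau Z:\tau Z']=[E\otimes Z:Z']$$
for all $E,Z,Z'$. We then call $V$ and $\tau V$ {\it equivalent}. An
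equivalence preserves central characters and commutes with all
translation functors on Grothendieck groups. Hence it identifies the
coherent continuation representations together with their bases of
simple modules, and so the $W$-graphs. These are what we mean by the
Kazhdan--Lusztig data of $V$.

\subsection{Definition and properties of the functors $\Phi_\mu$}

On $(A\otimes B)^{\otimes k}\otimes V$, with $V$ as factor number
$k+1$, consider the operators
$$\kappa_{pq}:=\sum b_{jj'}^{(p)}b_{j'j}^{(q)}-\sum a_{ii'}^{(p)}a_{i'i}^{(q)},
\qquad 1\leq p<q\leq k+1 .$$

\begin{lemma}\label{shap}
There is a noncommutative polynomial $\sigma_k$ in the $\kappa_{pq}$
and the permutations of the first $k$ factors, independent of $m$,
$n$ and $V$, such that $L(V)_k\simeq\im\sigma_k$ for every simple
$V$. One has $\sigma_1=\kappa_{12}$.
\end{lemma}
\noindent{\bf Proof.} With $\beta_p$ running over the pairs $(i,j)$,
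put
$$\sigma_k(f^1\otimes\dots\otimes f^k\otimes v):=\sum
f_{\beta_1}\otimes\dots\otimes f_{\beta_k}\otimes
e_{\beta_k}\cdots e_{\beta_1}f^1\cdots f^kv .$$
This map has the same kernel as the projection onto $L(V)_k$. By
(\ref{bracket}), $\sum_\beta f_\beta\otimes[e_\beta,f]z=
\kappa_{12}(f\otimes z)$ for $z$ in any $\gg_0$-module. Therefore
moving $e_{\beta_1}$ to the right amounts to applying
$\sum_p(-1)^{p-1}s_p\sum_{q>p}\kappa_{pq}$, where $s_p$ brings the
$p$-th factor to the front. Now repeat this on the remaining factors.
\hfill$\square$

\medskip
Let $\tilde A=\C^{m+1}$, let $\gh$ be the diagonal subalgebra of
$\gl(\tilde A)$, and let $Q$ be the root lattice. Put
$v_0:=(1,\dots,1)\in\tilde A$ and identify $A$ with $\tilde A/\C v_0$.
The annihilator $\gq$ of $v_0$ maps onto $\gl(A)$, and
$\gl(\tilde A)=\gq\oplus\gh$. For $\mu\in\gh^*$ and a
$\gq\oplus\gl(B)$-module $V$, in particular for a $\gg_0$-module, set
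$$\Phi_\mu(V):=\bigoplus_{\nu\in\mu+Q}\Hom_{\gq}(U(\gl(\tilde A)),V)^{\nu}.$$
This is a $\gl(\tilde A)\oplus\gl(B)$-module. By the PBW theorem,
evaluation at $1$ identifies each of its $\gh$-weight spaces with
$V$. In particular $\Phi_\mu$ is exact. Let $\varepsilon$ be a weight
of $\tilde A$. If $E$ is finite dimensional with weights in
$i\varepsilon+Q$, the tensor identity for coinduction gives
\begin{equation}\label{tensor}
E\otimes\Phi_\mu(V)\simeq\Phi_{\mu+i\varepsilon}(E\otimes V).
\end{equation}
Let $V$ be a $\gg_0$-module, let $|\mu|$ be the sum of the
coordinates of $\mu$, and put $c:=|\mu|-I_A$. The center of
$U(\gl(\tilde A))$ acts on $\Phi_\mu(V)$ through its Harish-Chandra
projection to $\gl(A)\oplus\gl(1)$. Thus
\begin{equation}\label{casimir}
C_{\tilde A}=\Phi_\mu(C_A+I_A+c^2-mc).
\end{equation}
Moreover, if $V$ has the central character $\chi$ of the highest
weight $(\lambda;\lambda')$, then $c$ is a scalar and $\Phi_\mu(V)$
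has the central character $(\chi,c)$ of the highest weight
$(\lambda,c;\lambda')$.

Below, {\it very general} means outside a countable union of
hypersurfaces.

\begin{proposition}\label{Phi}
Let $\cS$ and $\cS'$ be stable sets, and let $\mu$ be very general.

(i) The modules $\Phi_{\mu+i\varepsilon}(Z)$, for $i\in\Z$ and
$Z\in\cS$, are simple, holonomic and pairwise nonisomorphic. They
form a stable set $\Phi(\cS)$.

(ii) An equivalence $\cS\to\cS'$ induces an equivalence
$\Phi(\cS)\to\Phi(\cS')$.

(iii) Let $V\in\cS$, let $c$ be as above, and let $\chi$ be a central
character occurring in $\cS$. The number of composition factors with
central character $(\chi,c)$ in the $\gl(m+1|n)$-module
$L(\Phi_\mu V)$, restricted to the even part, equals the number of
those with central character $\chi$ in $L(V)$.
\end{proposition}
\noindent{\bf Proof.} We may assume that none of the scalars $c$ is
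congruent modulo $\Z$ to a coordinate of a highest weight $\lambda$
occurring in $\cS$. Then $(\chi,c)$ determines $\chi$ and $c$, and
adjoining $c$ to a dominant twist gives a dominant twist.

(i) Write $Z=\Gamma({\cal B},\cN)$, where $\cN$ is simple and
holonomic, with dominant twist, on the flag variety ${\cal B}$ of
$\gg_0$. Over the flag variety $\tilde{\cal B}$ of
$\gl(\tilde A)\oplus\gl(B)$ consider the $\C^*$-bundle of nonzero
vectors $t=(t_0,\dots,t_m)$ in the line of the flag in $\tilde A$. The
action of the diagonal torus identifies its open subset
$t_0\cdots t_m\neq0$ with $(\C^*)^{m+1}\times{\cal B}$. Let $j$ be the
inclusion of this subset. The monodromic module
$j_*(t^\mu\cO\boxtimes\cN)$ defines a holonomic $D$-module on
$\tilde{\cal B}$ with dominant twist, whose space of sections is
$\Phi_\mu(Z)$. The existence of Bernstein--Sato polynomials in several
variables \cite{Sa}, applied to this module and to its dual, shows
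that $j_!=j_*$ for very general $\mu$. Then the $D$-module is simple,
and it determines $\cN$ by restriction. The localization theorem now
gives the first assertion, since $i$ is determined by the support.
Stability follows from (\ref{tensor}), because $E$ has a
$\gq\oplus\gl(B)$-filtration whose quotients are algebraic
$GL(A)\times GL(B)$-modules.

(ii) The same filtration shows that multiplicities are preserved. The
module $\Phi_\mu(Z)$ is the tensor product of a space of monomials
$t^\nu$ with $Z$. The action is given by a fixed homomorphism to the
tensor product of the algebra of differential operators of degree
zero in $t$ with $U(\gg_0)$. So $\Ann\Phi_\mu(Z)$ depends only on
$\mu$ and $\Ann Z$.

(iii) By (\ref{tensor}), the projection $\tilde A\to A$ gives a
surjection
$$\pi:(\tilde A\otimes B)^{\otimes k}\otimes\Phi_\mu(V)\to
\Phi_{\mu+k\varepsilon}((A\otimes B)^{\otimes k}\otimes V).$$
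It commutes with the permutations of the copies of $\tilde A$ and of
$B$, and with the action of $\gl(B)$ on each factor. We claim that it
intertwines all $\kappa_{pq}$. It is enough to treat the second sum in
$\kappa_{12}$ for $k=1$. On $\tilde A\otimes\Phi_\mu(V)$ twice this
sum is $C_{\tilde A}-1\otimes C_{\tilde A}-(m+1)$. In passing from
$(V,\mu)$ to $(A\otimes V,\mu+\varepsilon)$, the value of $I_A$ grows
by $1$ and $c$ is unchanged. By (\ref{casimir}) our operator
therefore corresponds to $C_A-1\otimes C_A-m$, as claimed.

The kernel of $\pi$ is filtered by the modules
$\Phi_{\mu+k\varepsilon}(A^{\otimes i}\otimes B^{\otimes k}\otimes V)$
with $i<k$, whose central characters have the form $(\chi',c+k-i)$.
Hence $\pi$ is an isomorphism on the summand with generalized central
character $(\chi,c)$. It remains to apply Lemma \ref{shap}, the
exactness of $\Phi$, and (i). \hfill$\square$

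\medskip
The same construction applies with $A$ and $B$ interchanged.

\section{Simple Modules of Differential Forms}

Put $N:=m+n$. Let $\cD$ be the Weyl algebra in the variables
$x_1,\dots,x_m$, $y_1,\dots,y_n$, and let $\cD_0$ be the centralizer
of the two Euler operators $\sum x_i\partial_{x_i}$ and
$\sum y_j\partial_{y_j}$. The formulas
$a_{ii'}\mapsto x_i\partial_{x_{i'}}$,
$b_{jj'}\mapsto y_j\partial_{y_{j'}}$ define a surjection
$U(\gg_0)\to\cD_0$. We say that a simple $\gg_0$-module $V$ is {\it of
minimal type} if it is a $\cD_0$-module. The Euler operators then act
by a pair $w=(w_1,w_2)\in\C^2$. For $m,n\geq2$ these are the simple
modules over the twisted differential operators on
$X:=\PP^{m-1}\times\PP^{n-1}$.

Fix such a module $V$. The module $\cD\otimes_{\cD_0}V$ has a unique
simple quotient $M=\oplus_{v\in w+\Z^2}M_v$, graded by the Euler
operators, and $M_w=V$. Each $M_v$ is a quotient of $E\otimes V$ for
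some finite dimensional $E$. In particular it is holonomic if $V$ is.

Let $\xi_i=dx_i$ and $\eta_j=dy_j$. The de Rham complex
$\Omega(M)=\Lambda[\xi,\eta]\otimes M$ is a simple module over the
Weyl--Clifford algebra $\cW$ in $x,y,\xi,\eta$. It is the sum of the
spaces
$$\Omega^j_v=\Omega_v^j(M):=\bigoplus_{p+q=j}\Lambda^pA\otimes\Lambda^qB\otimes M_{v-(p,q)}.$$
The following operators satisfy (\ref{bracket}) and the other
relations of $\gg$:
$$a_{ii'}=x_i\partial_{x_{i'}}+\xi_i\partial_{\xi_{i'}},\qquad
b_{jj'}=y_j\partial_{y_{j'}}+\eta_j\partial_{\eta_{j'}},$$
$$f_{ij}=y_j\xi_i+x_i\eta_j,\qquad
e_{ij}=\partial_{y_j}\partial_{\xi_i}-\partial_{x_i}\partial_{\eta_j}.$$
The pair $(I_A,I_B)$ acts on $\Omega^j_v$ by $v$. Put
$d_1:=\sum\xi_i\partial_{x_i}$, $d_2:=\sum\eta_j\partial_{y_j}$,
$\iota_1:=\sum x_i\partial_{\xi_i}$, $\iota_2:=\sum y_j\partial_{\eta_j}$, and
$$d:=d_1+d_2,\qquad \iota:=\iota_1-\iota_2,$$
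$$H_1:=\sum x_i\partial_{x_i}-\sum\eta_j\partial_{\eta_j},\qquad
H_2:=\sum\xi_i\partial_{\xi_i}-\sum y_j\partial_{y_j}.$$
The last four operators span a copy of $\gl(1|1)$ which
supercommutes with $\gg$, and $[d,\iota]=H_1+H_2=I_A-I_B$. The sign in
$\iota$ is needed for it to supercommute with $f_{ij}=d(x_iy_j)$. Thus
$\iota$ is the contraction for the action of $T:=\C^*$ by
$t(x,y)=(tx,t^{-1}y)$.

\begin{lemma}\label{fft}
The supercentralizer of $\gl(1|1)$ in $\cW$ is the image of $U(\gg)$.
\end{lemma}
\noindent{\bf Proof.} Filter $\cW$ by the degree in its generators.
The associated graded algebra is the supersymmetric algebra of the
sum of $\C^{m|n}\otimes\C^{1|1}$, spanned by
$x,\xi,\partial_\eta,\partial_y$, and its dual. By the first
fundamental theorem (\cite{Se}, see also \cite{H}), its
$\gl(1|1)$-invariants are generated by the contractions of a vector
with a covector. These are the symbols of $a,b,e,f$. Induction on the
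degree completes the proof. \hfill$\square$

\begin{proposition}\label{real}
If $V$ is not the trivial module, then
$L(V)_k\simeq d\iota\,\Omega^{k+1}_{w+(k,k)}$ for all $k\geq0$.
\end{proposition}
\noindent{\bf Proof.} The sum of the spaces $\Omega^{k+1}_{w+(k,k)}$ is
a joint eigenspace of $H_1$ and $H_2$. Hence the spaces
$L_k:=d\iota\,\Omega^{k+1}_{w+(k,k)}$ form a $\gg$-module $L$, graded
by the eigenvalues of $I_A$, and $\gg^1L_0=0$. The space
$\iota\Omega^1_w\subseteq V$ contains $\gg_0V=V$. The kernel of $d$ on
$V$ consists of $\gg_0$-invariants and so is zero. Thus
$L_0\simeq V$, and it remains to show that $L$ is simple.

Take $0\neq v\in L_k$ and $\omega\in\Omega^{l+1}_{w+(l,l)}$. The
vectors $v$ and $\iota v$ lie in different eigenspaces of $H_1$. By
the Jacobson density theorem there is $z\in\cW$ with $zv=\omega$ and
$z\iota v=0$. Passing to a component, we may assume that $z$ has a
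parity and commutes with $H_1$ and $H_2$. Then $z':=[d,[\iota,z]]$
supercommutes with $H_1$, $H_2$ and $d$. It also supercommutes with
$\iota$, because $\iota^2=0$ and $[d,\iota]$ commutes with $\iota$ and
$z$. By Lemma \ref{fft}, $z'$ lies in the image of $U(\gg)$. Since
$dv=0$, we have $z'v=d[\iota,z]v=d\iota\omega$. Therefore $v$
generates $L$. \hfill$\square$

\section{On the Cohomology of the Forms of Weight Zero}

In this section $V$ is holonomic. We compute the character of the
image of $d\iota$ and interpret it geometrically.

\begin{lemma}\label{homot}
The algebra $\gg_0$ acts trivially on the cohomology of
$(\Omega^\bullet_v,d)$ and of $(\Omega^\bullet_v,\iota)$. In
particular both complexes are exact for $v\neq0$.
\end{lemma}
\noindent{\bf Proof.} We have
$a_{ii'}=[d,x_i\partial_{\xi_{i'}}]=[\iota,\xi_i\partial_{x_{i'}}]$ and
$b_{jj'}=[d,y_j\partial_{\eta_{j'}}]=-[\iota,\eta_j\partial_{y_{j'}}]$.
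\hfill$\square$

\medskip
Let $v_1=v_2$, so that $d$ and $\iota$ anticommute on
$\Omega_v^\bullet$. Put $C^j:=\oplus_{i\geq0}\Omega_v^{j-2i}$. Let
$D_+:C^j\to C^{j+1}$ be $d+\iota$, and let $D_-:C^j\to C^{j-1}$ be
$d+\iota$ with the component in $\Omega^{j+1}_v$ dropped. Both have
square zero. Denote the cohomology of $D_+$ and $D_-$ at $C^j$ by
$F_j$ and $G_j$, respectively. In $C^j$ we have
$\ker D_+\subseteq\ker D_-$. We also have
$D_+C^{j-1}\subseteq D_-C^{j+1}$, since the two maps agree on
$C^{j-1}\subseteq C^{j+1}$. So the identity induces a map
$\rho_j:F_j\to G_j$.

The two complexes are filtered by shifts of $(\Omega_v^\bullet,d)$ and
$(\Omega_v^\bullet,\iota)$. By Lemma \ref{homot}, $F_j=G_j=0$ for
$v\neq0$. For $v=0$ these modules have finite length and trivial
composition factors, so they are finite dimensional.

\begin{lemma}\label{linalg}
If $v_1=v_2$, then
$$\ch d\iota\,\Omega_v^{k+1}=\ch\im\rho_k+\sum_{j=0}^k(-1)^{k-j}
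\big((k+1-j)\ch\Omega^j_v-\ch F_j-\ch G_j\big).$$
\end{lemma}
\noindent{\bf Proof.} Let $z\in C^{k+1}$ have top component $\omega$.
Then $D_-z=(d+\iota)z-d\omega$, and hence
$D_+D_-z=-\iota d\omega=d\iota\omega$. So our module is the quotient of
$D_-C^{k+1}$ by its intersection with $\ker D_+$. This intersection
contains $D_+C^{k-1}$, with quotient $\ker\rho_k$. Therefore
$$\ch d\iota\,\Omega_v^{k+1}=\ch D_-C^{k+1}-\ch D_+C^{k-1}-\ch F_k+\ch\im\rho_k .$$
Now substitute
$$\ch D_-C^{k+1}=\sum_{j\leq k}(-1)^{k-j}(\ch C^j-\ch G_j),$$
$$-\ch D_+C^{k-1}=\sum_{j<k}(-1)^{k-j}(\ch C^j-\ch F_j).$$
The coefficient of $\ch\Omega^i_v$ in
$\ch C^k+2\sum_{j<k}(-1)^{k-j}\ch C^j$ is $(-1)^{k-i}(k+1-i)$.
\hfill$\square$

\medskip
For the rest of the section let $w\in\Z^2$ and $v=0$. Then $M$ is a
$T$-equivariant $D$-module on $\C^N$. Let $R$ be a bounded complex of
$\cD$-modules which are $\Z^2$-graded by the Euler operators. Equip
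the sum of the spaces $\Omega_0^j(R^s)$ with the square zero operator
$d+\iota+d_R$, where $d_R$ is $(-1)^j$ times the differential of $R$.
The subspaces
$$C^i(R):=\bigoplus_{j+s\leq i,\ j+s\equiv i\ (2)}\Omega^j_0(R^s)$$
form a complex, which for $R=M$ is $(C^\bullet,D_+)$.

Let $\check M$ be the \v Cech complex of $M$ for the cover of
$Y:=\C^N\setminus\{0\}$ by the complements of the coordinate
hyperplanes. By the homotopies of Lemma \ref{homot}, the $T$-invariant
forms of nonzero weight contribute no cohomology. Hence
$C^\bullet(\check M)$ is the Cartan model of the equivariant de Rham
cohomology $H^\bullet_T(Y,M)$. The equivariant parameter $u$, of degree
$2$, acts by the inclusion $C^i\subseteq C^{i+2}$. Set
$i^*:=2N-2-i$ and
\begin{equation}\label{hr}
h_i:=\dim H^i_T(Y,M),\qquad
r_i:=\rk\big(u^{N-1-i}:H^i_T(Y,M)\to H^{i^*}_T(Y,M)\big),
\end{equation}
the latter for $i\leq N-2$.

\begin{proposition}\label{lef}
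For $0\leq i\leq N-2$ we have $\dim F_i=h_i$, $\dim G_i=h_{i^*}$ and
$\rk\rho_i=r_i$.
\end{proposition}
\noindent{\bf Proof.} Let $B_i(R)$ be the sum of the
$\Omega_0^j(R^s)$ with $j-s\geq i+2$ and $j+s\equiv i\ (2)$. Since
$j\leq N$, it is contained in $C^{i^*}(R)$. The differential maps
$B_i(R)$ to $B_{i-1}(R)$. We obtain a quotient complex
$Q_i(R):=C^{i^*}(R)/B_i(R)$.

First let $R=(M\to\check M)$ be the extended \v Cech complex, with $M$
in degree $0$. Its cohomology is supported at the origin. By
Kashiwara's theorem each $H^s(R)$ is a sum of copies of
$\Delta:=\cD/\cD(x,y)$. The degrees of $\Delta$ are at most $(-m,-n)$,
so $\Omega_0^j(\Delta)=0$ for $j<N$. Hence
\begin{equation}\label{exact}
(\Omega_0^j(R^\bullet),d_R)\mbox{ is exact for }j<N .
\end{equation}
It follows that $C^\bullet(R)$ has no cohomology in degrees below
$N$. Thus $F_i\to H^i_T(Y,M)$ is an isomorphism for $i\leq N-2$.

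A summand $\Omega_0^j(R^s)$ occurs in $Q_i(R)$ exactly when $l:=s+i$
satisfies $j\leq l\leq 2N-2-j$ and $l\equiv j\ (2)$. This forces $j<N$.
The map $d_R$ preserves $l$, while $d$ and $\iota$ lower it. The
graded pieces of the resulting finite filtration are sums of the
complexes (\ref{exact}). Hence $Q(R)$ is exact, and
$Q(M)\to Q(\check M)$ is a quasi-isomorphism.

Next, $B(\check M)$ is exact. Indeed, $\iota$ and the \v Cech
differential preserve $j-s-i$, and $d$ raises it. The corresponding
filtration is finite in each degree. Its graded pieces are total
complexes with rows $(\Omega^\bullet_0(\check M^s),\iota)$. These rows
are exact, because on each summand of $\check M^s$ a coordinate is
invertible. We conclude that
$H_i(Q(M))\simeq H_i(Q(\check M))\simeq H^{i^*}_T(Y,M)$.

Finally, $Q(M)$ coincides with $(C^\bullet,D_-)$ in degrees at most
$N-1$. So $H_i(Q(M))=G_i$ for $i\leq N-2$. The composition
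$C^i\subseteq C^{i^*}\to Q_i(M)$ is the identity and induces $\rho_i$.
By naturality with respect to $M\to\check M$, the above isomorphisms
identify $\rho_i$ with $u^{N-1-i}$. \hfill$\square$

\medskip
If $M$ is regular holonomic, $H_T^\bullet(Y,M)$ is the equivariant
cohomology of its de Rham sheaf, see \cite{BL}. It can be computed for
the unit circle of $T$ acting on the unit sphere. The map
$(x,y)\mapsto[x:\bar y]$ identifies the quotient with $\PP^{N-1}$, and
$u$ with the hyperplane class up to sign. So $r_i$ is the rank of a
Lefschetz map, but for a sheaf which in general is not constructible
with respect to a complex stratification.

\begin{proposition}\label{compute}
(i) If $M=M'\boxtimes M''$ is an outer product of regular holonomic
modules in $x$ and in $y$, then $r_i=h_i=h_{i^*}$. This is the case
whenever $V$ is a weight module.

(ii) Let $\cM$ be a simple regular holonomic $D$-module on $X$ whose
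direct images to both factors are concentrated in degree zero. Let $M$
be the minimal extension to $\C^N$ of its pullback to
$Y_0:=\{x\neq0,\,y\neq0\}$. If $c_1$, $c_2$ are the two hyperplane
classes, then, up to the sign of $u$,
$$H_T^\bullet(Y,M)\simeq H^\bullet_{dR}(X,\cM)[u]\big/(u-c_1)(u+c_2).$$
\end{proposition}
\noindent{\bf Proof.} (i) Conjugation of $y$ takes an outer product of
simple perverse sheaves to another one. We thus get a simple perverse
sheaf, or zero, on $\PP^{N-1}$. The hard Lefschetz theorem holds for
all semisimple perverse sheaves on projective varieties \cite{Mo}. If
$V$ is a weight module, then $M$ is a simple weight $\cD$-module. It is
then a product of regular holonomic modules in one variable.

(ii) Let $E^\times$ be the complement of the zero section in the
bundle $\cO(-1,0)\oplus\cO(0,-1)$ over $X$, and let $\tilde\cM$ be the
pullback of $\cM$ to $E^\times$. The tautological map
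$\nu:E^\times\to Y$ is proper, and it is an isomorphism over $Y_0$. The
preimage of $Y\setminus Y_0$ consists of two disjoint divisors which
are smooth over $X$. On them $\nu$ is a smooth base change of the two
projections of $X$. By proper base change and our assumption, the
$*$- and $!$-restrictions of $\nu_+\tilde\cM$ to $Y\setminus Y_0$ lie in
degrees $-1$ and $1$. Hence $\nu_+\tilde\cM=M|_Y$, and
$H_T^\bullet(Y,M)=H_T^\bullet(E^\times,\tilde\cM)$. The group $T$ acts
on the two line bundles with weights $1$ and $-1$. The equivariant
Euler class is therefore $\pm(u-c_1)(u+c_2)$. It acts injectively on
$H^\bullet_{dR}(X,\cM)[u]$, and the Gysin sequence gives the result.
\hfill$\square$

\section{Explicit Character Formula}

We can now state the main result.

\begin{theorem}\label{main}
Let $V$ be a nontrivial simple holonomic $\gg_0$-module of minimal
type, and let $w$ and $M$ be as in Section 3.

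(i) If $w_1\neq w_2$, then
$\ch L(V)_k=\sum_{j=0}^k(-1)^{k-j}\ch\Omega^j_{w+(k,k)}$ for all
$k\geq0$.

(ii) If $w_1=w_2$, then $L(V)_k=0$ for $k>N-2$. For $0\leq k\leq N-2$,
$$\ch L(V)_k=\sum_{j=0}^k(-1)^{k-j}(k+1-j)\ch\Omega^j_{w+(k,k)}+\gamma_k[\C],$$
where, in the notation (\ref{hr}),
$$\gamma_k=\left\{\begin{array}{ll}
r_k-\sum_{j=0}^k(-1)^{k-j}(h_j+h_{2N-2-j}) & \mbox{if } w_1=-k,\\
0 & \mbox{otherwise.}\end{array}\right.$$
\end{theorem}
\noindent{\bf Proof.} Apply Proposition \ref{real}. In case (i),
$[d,\iota]$ is a nonzero scalar, so the image of $d\iota$ is the kernel
of $d$. The formula then follows from Lemma \ref{homot}. In case (ii),
$d\iota=-\iota d$ vanishes on the forms of degree $N$. The remaining
degrees are given by Lemma \ref{linalg} and Proposition \ref{lef}.
\hfill$\square$

\begin{corollary}
Let $\gg=\gl(2|2)$, and let $V$ be any simple holonomic
$\gg_0$-module. Either $L(V)=K(V)$, or, after tensoring with a
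one-dimensional $\gg$-module, $L(V)$ is trivial or its character is
given by Theorem \ref{main}.
\end{corollary}
\noindent{\bf Proof.} Let $V$ have the central character of the
highest weight $(\lambda;\lambda')$. If the sets
$\{\lambda_1,\lambda_2-1\}$ and $\{\lambda'_1,\lambda'_2-1\}$ are
disjoint, then $K(V)$ is typical and hence simple (\cite{Go}, and
Section 4 in \cite{CM}). Otherwise, tensoring with a multiple of the
supertrace, which shifts all four numbers equally, we make the common
element equal to $-1$. Then $V$ has the central character of
$(w_1,0;w_2,0)$ for some $w$. The corresponding central quotient of
$U(\gg_0)$ is the algebra of twisted differential operators on
$\PP^1\times\PP^1$. So $V$ is of minimal type. \hfill$\square$

\medskip
Let us make one case explicit. Let $m=n=2$, and let $\cM$ be a simple
regular holonomic module on $X=\PP^1\times\PP^1$ which is not a
pullback under either projection $\pi_1$, $\pi_2$. Then $\cM$
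satisfies the assumption of Proposition \ref{compute}, (ii), and its
de Rham cohomology $H^i(\cM)$ vanishes for $i=0,4$. The quotient of
$\oplus_v\Gamma(X,\cM(v))$ by $M$ is supported on
$\{x=0\}\cup\{y=0\}$. Hence $M_v=\Gamma(X,\cM(v))$ for
$v_1,v_2\geq-1$. On $H^1(\cM)$ we have $u^2=u(c_1-c_2)$. For the simple
module $V:=\Gamma(X,\cM(-1,-1))$, Theorem \ref{main} therefore gives
\begin{equation}\label{two}
\ch L(V)_1=\ch\Omega^1_0-2\ch\Omega^0_0+
\big(r-\dim H^1(\cM)-\dim H^3(\cM)\big)[\C],
\end{equation}
where $r$ is the rank of $c_1-c_2:H^1(\cM)\to H^3(\cM)$. For example,
let $\cM$ be the module of delta functions on a smooth curve of
bidegree $(p,q)$, with $p,q>0$. Then $r=0$ if $p=q$, and $r=1$
otherwise.

\begin{theorem}\label{nogo}
Let $m,n\geq2$, and let $g$ be a positive integer. There are equivalent
simple holonomic $\gg_0$-modules $V$, $V'$ and a central character
$\chi$ of $\gg_0$ such that $L(V')$ has exactly $4g$ more
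$\gg_0$-composition factors with central character $\chi$ than $L(V)$.
If $m,n\geq3$, then $L(V)$ and $L(V')$ can be chosen to be weight
modules.
\end{theorem}
\noindent{\bf Proof.} It is enough to treat $m=n=2$. Indeed,
Proposition \ref{Phi} raises $m$ or $n$ by one. After it has been
applied to both $A$ and $B$, the modules obtained are weight modules.

Let $S$ be a smooth connected projective surface, and let $L_1$, $L_2$
be very ample line bundles whose smooth sections have genus greater
than $b_1(S)/2$. Choose a general pencil in each $|L_i|$, and let
$\tilde S$ be the blow-up of $S$ at the $L_1^2+L_2^2$ base points. We
use the standard facts on Lefschetz pencils, see \cite{V}. In
particular, the vanishing cohomology of each pencil is a nonzero,
irreducible and nonconstant local system, and all members are
irreducible. Let ${\cal V}_i$ be the corresponding simple $D$-module on
$\PP^1$.

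The two pencils define a finite map $\psi:\tilde S\to X$. On a smooth
member of the first pencil the second one has simple branching, so the
monodromy group of $\psi$ is the full symmetric group. Hence
$\psi_+\cO=\cO\oplus\cM$ with $\cM$ simple and regular holonomic. The
map $\pi_i\psi$ is the $i$-th Lefschetz fibration, blown up at
$L_{3-i}^2$ points which lie on distinct smooth fibers. By the
decomposition theorem, $\pi_{i+}\cM$ is concentrated in degree zero. It
is the direct sum of ${\cal V}_i$, of $b_1(S)$ copies of $\cO$, and of
the delta modules at $L_{3-i}^2$ distinct points. The cohomology of
${\cal V}_i$ lies in the middle degree. Comparison with
$b_2(\tilde S)$ shows that its dimension is $b_2(S)+L_i^2-2$.

Let $\Sigma$ consist of $\cM$ and the pullbacks to $X$ of all these
simple summands. The operators
$[\cN]\mapsto[\cN]+[\pi_i^*\pi_{i+}\cN]$, $i=1,2$, are the simple
reflections of the coherent continuation representation. By the last
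paragraph they preserve $\Z\Sigma$. Their matrices in the basis
$\Sigma$ depend only on
\begin{equation}\label{numbers}
b_1(S),\quad b_2(S),\quad L_1^2,\quad L_2^2 .
\end{equation}
Let $\cS$ consist of the nonzero modules $\Gamma(X,\cN(v))$, for
$\cN\in\Sigma$ and integers $v_1,v_2\geq-1$, twisted by integer powers
of the two determinants. By the localization theorem they are simple
and pairwise nonisomorphic. Whether $\Gamma(X,\cN(v))$ vanishes, and
what its annihilator is, depend only on $v$ and on the projections
under which $\cN$ is a pullback. The character of
$E\otimes\Gamma(X,\cN(v))$ is the sum of the Euler characteristics of
the twists of $\cN(v)$ by the weights of $E$. The simple reflections
express these through twists with $v_1,v_2\geq-1$. Therefore $\cS$ is
stable. Moreover, two choices of $(S,L_1,L_2)$ with the same numbers
(\ref{numbers}) give an equivalence which matches the modules
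$\Gamma(X,\cM(v))$.

We have $H^i(\cM)=H^i(S)$ for $i=1,3$. The exceptional classes
annihilate $H^1(\tilde S)$. Hence the number $r$ in (\ref{two}) is the
rank of
$$c_1(L_1)-c_1(L_2):H^1(S)\to H^3(S).$$
All other terms on the right side of (\ref{two}) are matched by the
equivalence.

Now take $S=C\times C$, where $C$ is a curve of genus $g$. Let $P$ and
$P'$ be line bundles on $C$ of large and different degrees. Consider
the pairs
$$(L_1,L_2)=(P\boxtimes P',\,P\boxtimes P')\quad\mbox{and}\quad
(L_1,L_2)=(P\boxtimes P',\,P'\boxtimes P).$$
They have the same numbers (\ref{numbers}). For the first pair $r=0$,
and for the second $r=4g$ by the K\"unneth formula. Let $V$ and $V'$ be
the corresponding modules $\Gamma(X,\cM(-1,-1))$. Let $\chi$ be the
central character of the trivial module, which can occur only in
degree $k=1$. Formula (\ref{two}) completes the proof. \hfill$\square$

\medskip
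\noindent{\bf Remark.} Every divisor class on $S$ has the form
$c_1(L_1)-c_1(L_2)$, so the proof places the rank of any such class on
$H^1(S)$ in the character of a simple weight $\gl(3|3)$-module. The
composition factors responsible for Theorem \ref{nogo} have smaller
Gelfand--Kirillov dimension than $V$. This agrees with the result of
\cite{CM} on the rough structure.

\medskip
The Lefschetz property also fails for Harish-Chandra modules. Let
$m=n\geq2$, and let $K=GL(n)$ act naturally on $A$ and dually on $B$.
Its Lie algebra is spanned by the $a_{ij}-b_{ji}$. The pair $(\gg,K)$
belongs to a real form of $\gl(n|n)$ with even part $\gl(n,\C)$. Put
$\varphi:=\sum x_iy_i$, and let $M$ be the simple submodule of
$\C[x,y][\varphi^{-1}]/\C[x,y]$. The quotient by $M$ is supported at
the origin, so its degrees are at most $(-n,-n)$. Hence $\varphi^{-1}$
lies in $V:=M_{(-1,-1)}$, which is a simple $(\gg_0,K)$-module.

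Deform $V$ by adding a formal parameter $t$ to each $a_{ii}$. Let
$K(V)=J^0\supseteq J^1\supseteq\dots$ be the resulting Jantzen
filtration. For the standard Harish-Chandra modules of a real reductive
group, deformed in a dominant direction, the Jantzen layers are
semisimple \cite{BB2}.

\begin{theorem}\label{hc}
For this Harish-Chandra module $V$ we have $r_1<h_1$, and the
$\gg$-module $J^1/J^2$ is not semisimple.
\end{theorem}
\noindent{\bf Proof.} Put
$\omega:=\varphi^{-1}\sum\xi_i\eta_i\in\Omega_0^2$. Then
$\iota\omega=d\varphi/\varphi$. This form is a $D_+$-cocycle and a
$D_-$-boundary. Its class in $F_1$ is nonzero, because there are no
polynomial $1$-forms of weight zero and $\log\varphi$ is not rational.
So $\rho_1$ is not injective, and $r_1<h_1$ by Proposition \ref{lef}.

Identify $K(V)_1=A\otimes B\otimes V$ with the forms of type $(1,1)$ in
$\Omega^2_0$, and write $\kappa$ for $\kappa_{12}$. By Lemma \ref{shap}
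the deformed contravariant map in degree one is $\kappa-t$. Hence
$J^1/J^2$ has no component in degree zero, and its component in degree
one is
$$Z:=\ker\kappa/(\ker\kappa\cap\im\kappa).$$
If $J^1/J^2$ were semisimple, $Z$ would be a semisimple
$\gg_0$-module.

On a $K$-invariant vector $a_{ij}$ and $b_{ji}$ agree, and hence so do
$C_A$ and $C_B$. As $\varphi^{-1}$ is invariant, the scalars $C_A$ and
$C_B$ on $V$ are equal. Thus $2\kappa=C_B-C_A$ on $K(V)_1$, and
$\kappa$ kills all $K$-invariants. Since $K$ is reductive, the
$K$-invariants of $K(V)_1$ embed in $Z$. Up to an additive scalar, $C_A$
acts on $K(V)_1$ as $2d_1\iota_1$, and $(d_1\iota_1)^2=0$ in weight
zero. The invariant form $d_1\iota_1\omega=d_1d_2\log\varphi$ is
nonzero, since its coefficient at $\xi_1\eta_2$ is
$-x_2y_1\varphi^{-2}$. So $C_A$ is not diagonalizable on $Z$, and $Z$ is
not semisimple. \hfill$\square$

\begin{thebibliography}{CCM}

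\bibitem[BB1]{BB1} A. Beilinson, J. Bernstein, Localisation de
$\gg$-modules, {\it C. R. Acad. Sci. Paris} {\bf 292} (1981), 15--18.

\bibitem[BB2]{BB2} A. Beilinson, J. Bernstein, A proof of Jantzen
conjectures, {\it Adv. Soviet Math.} {\bf 16}, Part 1 (1993), 1--50.

\bibitem[BL]{BL} J. Bernstein, V. Lunts, {\it Equivariant sheaves and
functors}, Lecture Notes in Math. {\bf 1578}, Springer, 1994.

\bibitem[B]{B} J. Brundan, Kazhdan--Lusztig polynomials and character
formulae for the Lie superalgebra $\gl(m|n)$, {\it J. Amer. Math. Soc.}
{\bf 16} (2003), 185--231.

\bibitem[BLW]{BLW} J. Brundan, I. Losev, B. Webster, Tensor product
categorifications and the super Kazhdan--Lusztig conjecture,
{\it Int. Math. Res. Not.} (2017), 6329--6410.

\bibitem[CCM]{CCM} C.-W. Chen, S.-J. Cheng, V. Mazorchuk, Whittaker
categories, properly stratified categories and Fock space
categorification for Lie superalgebras, {\it Comm. Math. Phys.}
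{\bf 401} (2023), 717--768.

\bibitem[CM]{CM} C.-W. Chen, V. Mazorchuk, Simple supermodules over Lie
superalgebras, {\it Trans. Amer. Math. Soc.} {\bf 374} (2021), 899--921;
arXiv:1801.00654.

\bibitem[CLW]{CLW} S.-J. Cheng, N. Lam, W. Wang, The
Brundan--Kazhdan--Lusztig conjecture for general linear Lie
superalgebras, {\it Duke Math. J.} {\bf 164} (2015), 617--695.

\bibitem[CW]{CW} S.-J. Cheng, W. Wang, Simple character formulas for
finite $W$-superalgebras of type $A$, arXiv:2603.01373.

\bibitem[Go]{Go} M. Gorelik, Strongly typical representations of the
basic classical Lie superalgebras, {\it J. Amer. Math. Soc.} {\bf 15}
(2002), 167--184.

\bibitem[Gr]{Gr} D. Grantcharov, On the structure and characters of
weight modules, arXiv preprint, 2004.

\bibitem[GHN]{GHN} D. Grantcharov, J. T. Hartwig, K. Nguyen, Simple
weight modules of $\mathfrak{sl}_3$, arXiv:2612.00426.

\bibitem[H]{H} R. Howe, Remarks on classical invariant theory,
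{\it Trans. Amer. Math. Soc.} {\bf 313} (1989), 539--570.

\bibitem[Lo]{Lo} I. Losev, Bernstein inequality and holonomic modules,
{\it Adv. Math.} {\bf 308} (2017), 941--963.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules,
{\it Ann. Inst. Fourier} {\bf 50} (2000), 537--592.

\bibitem[Mo]{Mo} T. Mochizuki, Asymptotic behaviour of tame harmonic
bundles and an application to pure twistor $D$-modules I, II,
{\it Mem. Amer. Math. Soc.} {\bf 185} (2007).

\bibitem[Sa]{Sa} C. Sabbah, Proximit\'e \'evanescente II,
{\it Compositio Math.} {\bf 64} (1987), 213--241.

\bibitem[Se]{Se} A. Sergeev, An analog of the classical invariant theory
for Lie superalgebras I, {\it Michigan Math. J.} {\bf 49} (2001),
113--146.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan
type I. Mixed products of modules, {\it Sci. Sinica Ser. A} {\bf 29}
(1986), 570--581.

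\bibitem[So]{So} W. Soergel, Andersen filtration and hard Lefschetz,
{\it Geom. Funct. Anal.} {\bf 17} (2008), 2066--2089.

\bibitem[V]{V} C. Voisin, {\it Hodge theory and complex algebraic
geometry II}, Cambridge Univ. Press, 2003.

\bibitem[W]{W} G. Williamson, Local Hodge theory of Soergel bimodules,
{\it Acta Math.} {\bf 217} (2016), 341--404.

\end{thebibliography}

\end{document}
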